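\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ERHL}{\textsf{eRHL}}
\newcommand{\ERHLF}{\ensuremath{\mathsf{eRHL}_{\mathsf F}}}
\newcommand{\ERHLD}{\ensuremath{\mathsf{eRHL}_{\mathsf D}}}
\newcommand{\PRHL}{\textsf{pRHL}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\LVar}{\mathsf{LVar}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Dist}{\mathsf{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\J}[4]{\{#1\}\;#2\sim #3\;\{#4\}}
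\newcommand{\lf}{^{\triangleleft}}
\newcommand{\rg}{^{\triangleright}}
\newcommand{\SKIP}{\mathsf{skip}}
\newcommand{\smp}{\xleftarrow{\$}}
\newcommand{\IF}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\WH}[2]{\mathsf{while}\ #1\ \mathsf{do}\ #2}
\newcommand{\wpl}{\mathsf{wp}\lf}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pf}{\mathsf{f}}
\newcommand{\pg}{\mathsf{g}}
\newcommand{\R}[1]{\textsc{#1}}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\;\text{\footnotesize\textsc{#1}}}

\title{Completeness of quantitative probabilistic relational Hoare logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \ERHL\ of Avanzini, Barthe, Davoli and Gr\'egoire bounds the expected
value of a relational assertion under some coupling of the outputs of two
probabilistic programs. Its authors left open whether it is complete. Later work
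obtained completeness for almost surely terminating programs by adding a rule
for Kantorovich duality. We settle the question. First, \ERHL\ is complete for
almost surely terminating programs and arbitrary assertions, \emph{with no added
rule}. Second, it is incomplete for programs that may diverge. Third, replacing
its Strassen rule by a rule for the Fr\'echet bound gives a logic that is sound
and complete for \emph{all} programs and \emph{all} assertions. The last result
extends to mutually recursive procedures and, once assertions may mention the
adversary's strategy, to adversary calls. The main tool is a max-flow min-cut
argument, which reduces arbitrary post-expectations to indicator functions of
rectangles.
\end{abstract}

\section{Introduction}\label{s:intro}

\emph{Expectation based relational Hoare logic} (\ERHL)~\cite{erhl} is a
quantitative successor of the relational logic \PRHL~\cite{prhl}. A judgment
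\[
  Z:\J{\varphi}{C}{D}{\psi}
\]
relates two probabilistic statements $C$ and $D$. The assertions $\varphi$ and
$\psi$ map a logical variable $z\in Z$ and a pair of memories to $[0,\infty]$.
The judgment says that the outputs of $C$ and $D$ can be coupled so that the
expected value of $\psi$ is at most the value of $\varphi$ on the inputs.
Divergence is treated as one more outcome $\star$, on which $\psi$ vanishes.
Judgments therefore make sense for all programs, whether or not they are
\emph{almost surely terminating} (AST).

Completeness is delicate because validity asks for a coupling, and the best
coupling need not follow the structure of the programs. The main theorem
of~\cite{erhl} gives completeness when both programs are AST and $\psi$ splits
into a left part and a right part. A rule based on Strassen's theorem extends
this to $\{0,1\}$-valued $\psi$. Whether \ERHL\ is complete is posed there as an
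open problem. The strongest results so far~\cite{qotl,infinite} handle general
$\psi$ through a new proof rule, and they keep the AST hypothesis.

\paragraph{Contributions}
We determine where \ERHL\ is complete, and we close the remaining gap.
\begin{itemize}
\item[-] \emph{Completeness for AST programs.} With exactly the rules
  of~\cite{erhl}, every valid judgment about two AST programs is derivable
  (Theorem~\ref{t:ast}). Assertions may be unbounded or infinite.
\item[-] \emph{Incompleteness in general.} Some valid judgment relating a loop to
  a coin toss has no derivation (Theorem~\ref{t:incomplete}). Adding sound rules
  for AST programs does not help.
\item[-] \emph{Completeness for all programs.} We replace the Strassen rule by a
  rule without side conditions. The resulting logic \ERHLF\ derives exactly the
  valid judgments (Theorem~\ref{t:all}). So does a variant \ERHLD, in which no
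  side condition quantifies over output distributions.
\item[-] \emph{Procedures and adversaries.} Both logics remain sound and complete
  with mutually recursive procedures (Theorem~\ref{t:procs}), whereas the
  Strassen rule becomes unsound (Proposition~\ref{p:unsound}). With one more
  rule, and assertions indexed by the adversary, completeness covers the whole
  language of~\cite{erhl} (Theorem~\ref{t:adv}).
\end{itemize}
The starting point is that every pair of programs has a \emph{most general
judgment}, namely
\[
  A,B\subseteq\Mem:\quad
  \J{(\Pr\nolimits_C[A]+\Pr\nolimits_D[B]-1)^+}{C}{D}{[A\times B]} .
\]
Every valid judgment follows from it by one application of the existing rule of
consequence. This is not a formality. The judgment does not determine the two
output distributions, and it does not even bound them from above. It does bound
the cost of optimal transport for every cost function, as we show with the
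max-flow min-cut theorem (Theorem~\ref{t:rect}).

\paragraph{Comparison with \cite{qotl,infinite}}
Barthe, Gao, Wang and Zhou~\cite{qotl} introduced a \emph{duality rule}, which
reduces a post-expectation to a family of split ones. With it they proved
completeness of \ERHL\ for AST programs and bounded post-expectations. Barthe et
al.~\cite[Theorem 2]{infinite} removed the boundedness assumption, in a logic
restricted to AST programs. Theorem~\ref{t:ast} shows that such a rule is already
admissible in \ERHL, and Theorem~\ref{t:all} removes the termination hypothesis.
The idea of obtaining completeness from duality, which we use for \ERHLD, is due
to~\cite{qotl}. That paper also has a duality theorem for partial couplings of
finite-dimensional quantum states, but its completeness theorem assumes AST. The
new point in \ERHLD\ is a rule whose premises are one-sided and bound
expectations only from above.

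\paragraph{Organization of paper}
Sections~\ref{s:lang} and~\ref{s:couplings} cover the language and the results on
couplings. Section~\ref{s:logic} contains the three main theorems, and
Section~\ref{s:appl} draws consequences. Section~\ref{s:ext} adds procedures and
adversaries. Sections~\ref{s:related} and~\ref{s:concl} discuss related work and
conclude. The inductions for soundness and for the extensions are in the
appendix.

\section{Language}\label{s:lang}

We work with the language of~\cite{erhl}.

\paragraph{Syntax}
Fix a finite set $\Var$ of variables and a countable set $\Val$ of values. The
set $\Mem=\Var\to\Val$ of memories is then countable. Statements are
\[
  C,D::=\SKIP\mid x\gets e\mid x\smp s\mid C;D\mid \IF{b}{C}{D}\mid\WH{b}{C},
\]
where $e$, $b$ and $s$ are value, Boolean and sampling expressions. We identify
$\SKIP;C$ and $C;\SKIP$ with $C$.

\paragraph{Denotational semantics}
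For a countable set $X$, let $\Dist(X)$ be the set of maps $d:X\to[0,1]$ of mass
$|d|=\sum_x d(x)\le1$. We call $d$ \emph{full} if $|d|=1$. We write $d(A)$ for
the mass of $A\subseteq X$, $[A]$ for the indicator of $A$, and $\delta_x$ for
the point mass at $x$. We put $\E_d[f]=\sum_x d(x)f(x)$, with $0\cdot\infty=0$,
and $d\bind k=\sum_x d(x)\,k(x)$. Finally, $r^+=\max(r,0)$.

A sampling expression denotes a full distribution $\sem{s}_m$ on $\Val$. The
output $\sem{C}_m\in\Dist(\Mem)$ of $C$ on $m$ is given by
\begin{gather*}
  \sem{\SKIP}_m=\delta_m,\qquad
  \sem{x\gets e}_m=\delta_{m[x\mapsto\sem{e}_m]},\qquad
  \sem{x\smp s}_m=\sem{s}_m\bind\lambda v.\,\delta_{m[x\mapsto v]},\\
  \sem{C;D}_m=\sem{C}_m\bind\lambda m'.\,\sem{D}_{m'} .
\end{gather*}
A conditional selects a branch. The loop $\WH{b}{C}$ denotes the supremum of the
increasing sequence $\sem{W_i}$, where $\sem{W_0}_m=0$ and
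$W_{i+1}=\IF{b}{(C;W_i)}{\SKIP}$.

\paragraph{Almost sure termination}
A statement $C$ is AST if $\sem{C}_m$ is full for every $m$.

\section{Couplings}\label{s:couplings}

For $d\in\Dist(X)$, let $d^\star$ be the full distribution on
$X^\star=X\uplus\{\star\}$ that extends $d$. A function on $X$ or on $X\times Y$
is extended by $0$ to arguments involving $\star$, and the extension is also
marked with a star.

\begin{definition}[\cite{erhl}]
A \emph{$\star$-coupling} of $d_1\in\Dist(X)$ and $d_2\in\Dist(Y)$ is a
distribution $\mu$ on $X^\star\times Y^\star$ with marginals $d_1^\star$ and
$d_2^\star$. The \emph{lifting} of $\psi:X\times Y\to[0,\infty]$ is
\[
  K_\psi(d_1,d_2)=\inf\{\E_\mu[\psi^\star]\mid
  \mu\text{ is a $\star$-coupling of $d_1$ and $d_2$}\}.
\]
\end{definition}

The next three lemmas are standard. The first relates $\star$-couplings to the
partial couplings of~\cite{qotl}. For the other two, compare~\cite{rpe,erhl}.

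\begin{lemma}\label{l:extend}
Let $\rho\in\Dist(X\times Y)$ have marginals $\rho_1\le d_1$ and $\rho_2\le d_2$,
and let $|\rho|\ge|d_1|+|d_2|-1$. Then $\rho$ is the restriction to $X\times Y$
of a $\star$-coupling of $d_1$ and $d_2$.
\end{lemma}
\begin{proof}
Put mass $d_1(x)-\rho_1(x)$ on $(x,\star)$, mass $d_2(y)-\rho_2(y)$ on
$(\star,y)$, and mass $1-|d_1|-|d_2|+|\rho|$ on $(\star,\star)$.
\end{proof}

\begin{lemma}\label{l:compact}
For $i=1,2$, let $(d_{i,n})_n$ be non-decreasing with pointwise limit $d_i$. Let
$\mu_n$ be a $\star$-coupling of $d_{1,n}$ and $d_{2,n}$. Then a subsequence of
$(\mu_n)_n$ converges pointwise to a $\star$-coupling of $d_1$ and $d_2$.
\end{lemma}
\begin{proof}
By monotone convergence, $d_{i,n}^\star\to d_i^\star$ pointwise. A diagonal
argument gives a subsequence with a pointwise limit $\mu$. By Fatou's lemma, the
marginals of $\mu$ are at most $d_1^\star$ and $d_2^\star$. For finite
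$F\subseteq X^\star$ and $G\subseteq Y^\star$ we have
$\mu_n(F\times G)\ge d_{1,n}^\star(F)+d_{2,n}^\star(G)-1$. Passing to the limit,
and then letting $F$ and $G$ grow, gives $|\mu|=1$. So the marginals equal
$d_1^\star$ and $d_2^\star$.
\end{proof}

\begin{lemma}\label{l:lift}
The lifting is monotone in $\psi$ and has the following properties.
\begin{enumerate}
\item[(a)] The infimum defining $K_\psi(d_1,d_2)$ is attained.
\item[(b)] $K_\psi(d,\delta_y)=\E_d[\psi(\cdot,y)]$ and $K_\psi(0,d)=0$, and
  symmetrically.
\item[(c)] If $d_{i,n}$ increases to $d_i$ for $i=1,2$, then
  $K_\psi(d_1,d_2)\le\sup_n K_\psi(d_{1,n},d_{2,n})$.
\item[(d)] If $\xi(x,y)\ge K_\psi(k_1(x),k_2(y))$ for all $x,y$, then
  $K_\xi(d_1,d_2)\ge K_\psi(d_1\bind k_1,\,d_2\bind k_2)$.
\item[(e)] (Fr\'echet bound~\cite{frechet})
  $K_{[A\times B]}(d_1,d_2)=(d_1(A)+d_2(B)-1)^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
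For (a), apply Lemma~\ref{l:compact} and Fatou's lemma to a minimizing sequence.
For (c), apply them to a sequence of optimal $\star$-couplings. In (b) the
$\star$-coupling is unique.

For (d), set $k_1(\star)=0$ and $k_2(\star)=0$. For $(x,y)\in X^\star\times
Y^\star$, let $\nu_{x,y}$ be a $\star$-coupling of $k_1(x)$ and $k_2(y)$ that is
optimal for $\psi$. Its cost is at most $\xi^\star(x,y)$. Let $\mu$ be a
$\star$-coupling of $d_1$ and $d_2$ that is optimal for $\xi$. Then
$\sum_{x,y}\mu(x,y)\,\nu_{x,y}$ is a $\star$-coupling of $d_1\bind k_1$ and
$d_2\bind k_2$, of cost at most $\E_\mu[\xi^\star]$.

For (e), put $a=d_1(A)$, $b=d_2(B)$ and $t=(a+b-1)^+$. The union bound gives
$\mu(A\times B)\ge t$ for every $\star$-coupling $\mu$. Conversely, take
complements in $X^\star$ and $Y^\star$, and give the blocks $A\times B$,
$A\times B^c$, $A^c\times B$ and $A^c\times B^c$ the non-negative masses $t$,
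$a-t$, $b-t$ and $1-a-b+t$. Within each block of positive mass, use the product
of the two conditional distributions. The result is a $\star$-coupling.
\end{proof}

The following theorem drives our completeness results for \ERHL\ and \ERHLF.

\begin{theorem}[Rectangles suffice]\label{t:rect}
Let $d_1,e_1\in\Dist(X)$ and $d_2,e_2\in\Dist(Y)$. The following are equivalent:
\begin{enumerate}
\item $(d_1(A)+d_2(B)-1)^+\le(e_1(A)+e_2(B)-1)^+$ for all $A\subseteq X$ and
  $B\subseteq Y$;
\item for every $\star$-coupling $\pi$ of $e_1,e_2$ there is a $\star$-coupling
  $\nu$ of $d_1,d_2$ with $\nu\le\pi$ on $X\times Y$;
\item $K_\psi(d_1,d_2)\le K_\psi(e_1,e_2)$ for all $\psi:X\times Y\to[0,\infty]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\psi^\star$ vanishes outside $X\times Y$, (2) implies (3). By
Lemma~\ref{l:lift}(e), (3) implies (1). Assume (1) and fix $\pi$.
Lemma~\ref{l:lift}(e) gives
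\begin{equation}\label{eq:cut}
  d_1(A)+d_2(B)-1\le\pi(A\times B)\qquad\text{for all }A\subseteq X,\ B\subseteq Y.
\end{equation}
We construct $\nu$ from \eqref{eq:cut} alone.

Suppose first that $d_1$ and $d_2$ have finite supports $X_0$ and $Y_0$. Form a
network with a source $\mathsf s$, a sink $\mathsf t$, and inner vertices
$X_0\uplus Y_0$. Its edges are $\mathsf s\to x$ of capacity $d_1(x)$, $x\to y$ of
capacity $\pi(x,y)$, and $y\to\mathsf t$ of capacity $d_2(y)$. The source side of
any cut has the form $\{\mathsf s\}\cup A\cup(Y_0\setminus B)$ with
$A\subseteq X_0$ and $B\subseteq Y_0$. By \eqref{eq:cut}, its capacity satisfies
\[
  d_1(X_0\setminus A)+\pi(A\times B)+d_2(Y_0\setminus B)\;\ge\;|d_1|+|d_2|-1 .
\]
In a finite network with real capacities, the maximum value of a flow equals the
minimum capacity of a cut~\cite{ff}. So there is a flow of value at least
$|d_1|+|d_2|-1$. Let $\rho(x,y)$ be its value on the edge $x\to y$. Then
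$\rho\le\pi$, and Lemma~\ref{l:extend} extends $\rho$ to the required $\nu$.

In general, restrict $d_1$ and $d_2$ to increasing finite sets that exhaust $X$
and $Y$. The restrictions still satisfy \eqref{eq:cut}, so they have
$\star$-couplings $\nu_n$ with $\nu_n\le\pi$ on $X\times Y$.
Lemma~\ref{l:compact} gives a limit $\nu$ with the same property.
\end{proof}

\begin{corollary}\label{c:mono}
If $d_1\le e_1$ and $d_2\le e_2$, then $K_\psi(d_1,d_2)\le K_\psi(e_1,e_2)$.
\end{corollary}

Condition (1) is weaker than the hypothesis of the corollary. On two-point sets,
it holds for $e_1=(\frac13,\frac23)$, $e_2=d_1=(\frac12,\frac12)$ and
$d_2=(\frac12,0)$, although $d_1\not\le e_1$.

For \ERHLD\ we need a dual formula for the lifting. Let $\mathcal G(\psi)$ be the
set of triples $(f,g,\lambda)$ with $0\le\lambda<\infty$, $f:X\to[0,\lambda]$,
$g:Y\to[0,\lambda]$, and $f(x)+g(y)\le\psi(x,y)+\lambda$ for all $x,y$.

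\begin{proposition}\label{p:dual}
$K_\psi(d_1,d_2)=\sup\{\E_{d_1}[f]+\E_{d_2}[g]-\lambda\mid
(f,g,\lambda)\in\mathcal G(\psi)\}$.
\end{proposition}
\begin{proof}
If $(f,g,\lambda)\in\mathcal G(\psi)$, then
$f^\star(x)+g^\star(y)-\lambda\le\psi^\star(x,y)$ on all of
$X^\star\times Y^\star$. Integrating against a $\star$-coupling gives ``$\ge$''.

For the converse we use Kantorovich duality~\cite[Theorem 5.10]{villani} for the
full distributions $d_1^\star,d_2^\star$ on countable discrete spaces. It states
that $K_\psi(d_1,d_2)$ is the supremum of $\E_{d_1^\star}[u]+\E_{d_2^\star}[v]$
over bounded real functions $u,v$ with $u(x)+v(y)\le\psi^\star(x,y)$. Given such
$u$ and $v$, put
\[
  \lambda=-u(\star)-v(\star),\qquad f=(u-u(\star))^+,\qquad g=(v-v(\star))^+ .
\]
The constraints at $(\star,\star)$, $(x,\star)$ and $(\star,y)$ give
$\lambda\ge0$, $f\le\lambda$ and $g\le\lambda$. If $f(x)$ and $g(y)$ are both
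positive, then $f(x)+g(y)=u(x)+v(y)+\lambda\le\psi(x,y)+\lambda$. Otherwise
$f(x)+g(y)\le\lambda$. Hence $(f,g,\lambda)\in\mathcal G(\psi)$. Finally,
\[
  \E_{d_1^\star}[u]+\E_{d_2^\star}[v]
  =\E_{d_1}[u-u(\star)]+\E_{d_2}[v-v(\star)]-\lambda
  \le\E_{d_1}[f]+\E_{d_2}[g]-\lambda .\qedhere
\]
\end{proof}

\section{The logic and its completeness}\label{s:logic}

\paragraph{Judgments}
An assertion over a non-empty set $Z$ is any function
$Z\to\Mem\times\Mem\to[0,\infty]$. As in~\cite{erhl}, side conditions of rules
are read semantically, and completeness is relative to their truth.

\begin{definition}[Validity]
The judgment $Z:\J{\varphi}{C}{D}{\psi}$ is \emph{valid} if
$\varphi\,z\,(m_1,m_2)\ge K_{\psi z}(\sem{C}_{m_1},\sem{D}_{m_2})$ for all $z$,
$m_1$ and $m_2$.
\end{definition}
By Lemma~\ref{l:lift}(a), this agrees with the definition in~\cite{erhl}, which
asks for a witnessing $\star$-coupling.

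\paragraph{Syntactic conventions}
The marks $\lf$ and $\rg$ evaluate an expression or function in the left and
right memory. The assertion $b\mid\varphi$ equals $\varphi$ where $b$ holds, and
$\infty$ elsewhere. We write $\mathsf{mod}(C)$ for the set of variables whose
value in some output of $C$ differs from its value in the input. For a relation
$R$, $R(M)$ is the image of the set $M$. We omit $Z$ when it does not change.

\begin{figure}[t]
\small
\textbf{Two-sided rules}
\begin{gather*}
\rul{Skip}{}{\J{\varphi}{\SKIP}{\SKIP}{\varphi}}\qquad
\rul{Asgn}{}{\J{\psi[x\lf\mapsto e_1\lf,y\rg\mapsto e_2\rg]}{x\gets e_1}{y\gets e_2}{\psi}}\\[1mm]
\rul{Sample}{\forall m_1,m_2.\ \mu(m_1,m_2)\text{ couples }\sem{s_1}_{m_1}\text{ and }\sem{s_2}_{m_2}}
{\J{\E_{(v,w)\sim\mu}[\psi[x\lf\mapsto v,y\rg\mapsto w]]}{x\smp s_1}{y\smp s_2}{\psi}}\\[1mm]
\rul{If}{\J{b_1\lf\wedge b_2\rg\mid\varphi}{C_1}{D_1}{\psi}\qquad
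\J{\neg b_1\lf\wedge\neg b_2\rg\mid\varphi}{C_2}{D_2}{\psi}}
{\J{b_1\lf\leftrightarrow b_2\rg\mid\varphi}{\IF{b_1}{C_1}{C_2}}{\IF{b_2}{D_1}{D_2}}{\psi}}\\[1mm]
\rul{While}{\J{b_1\lf\wedge b_2\rg\mid\varphi}{C}{D}{b_1\lf\leftrightarrow b_2\rg\mid\varphi}}
{\J{b_1\lf\leftrightarrow b_2\rg\mid\varphi}{\WH{b_1}{C}}{\WH{b_2}{D}}{\neg b_1\lf\wedge\neg b_2\rg\mid\varphi}}\\[1mm]
\rul{Seq}{\J{\varphi}{C_1}{D_1}{\xi}\qquad\J{\xi}{C_2}{D_2}{\psi}}{\J{\varphi}{C_1;C_2}{D_1;D_2}{\psi}}
\end{gather*}
\textbf{One-sided rules}
\begin{gather*}
\rul{Asgn-L}{}{\J{\psi[x\lf\mapsto e\lf]}{x\gets e}{\SKIP}{\psi}}\qquad
\rul{Sample-L}{}{\J{\E_{v\sim s\lf}[\psi[x\lf\mapsto v]]}{x\smp s}{\SKIP}{\psi}}\\[1mm]
\rul{If-L}{\J{b\lf\mid\varphi}{C_1}{\SKIP}{\psi}\qquad\J{\neg b\lf\mid\varphi}{C_2}{\SKIP}{\psi}}
{\J{\varphi}{\IF{b}{C_1}{C_2}}{\SKIP}{\psi}}\\[1mm]
\rul{While-L}{\J{b\lf\mid\varphi}{C}{\SKIP}{\varphi}}{\J{\varphi}{\WH{b}{C}}{\SKIP}{\neg b\lf\mid\varphi}}
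\end{gather*}
\textbf{Logical rules}
\begin{gather*}
\rul{Conseq}{\begin{array}{c}Z':\J{\varphi'}{C}{D}{\psi'}\qquad
\text{for all $m_1,m_2\in\Mem$ and $d_1,d_2\in\Dist(\Mem)$:}\\
\bigl(\forall z'.\ \varphi'z'(m_1,m_2)\ge K_{\psi'z'}(d_1,d_2)\bigr)\Rightarrow
\bigl(\forall z.\ \varphi\,z\,(m_1,m_2)\ge K_{\psi z}(d_1,d_2)\bigr)\end{array}}
{Z:\J{\varphi}{C}{D}{\psi}}\\[1mm]
\rul{Nmod-L}{x\notin\mathsf{mod}(C)\qquad v\in\Val,\,Z:\J{x\lf=v\mid\varphi}{C}{D}{\psi[x\lf\mapsto v]}}
{Z:\J{\varphi}{C}{D}{\psi}}\\[1mm]
\rul{Strassen}{C,D\text{ AST}\qquad M\subseteq\Mem,\,z\in Z:\J{1+\varphi}{C}{D}{[M]\lf+[R_z(M)^c]\rg}}
{z\in Z:\J{\varphi}{C}{D}{[R_z^c]}}
\end{gather*}
\caption{The rules of \ERHL~\cite{erhl}. Each \R{-L} rule has a mirror image
\R{-R}. For AST $C$ and $D$, Rule \R{Strassen} may also be used from bottom to
top.}\label{f:rules}
\end{figure}

\subsection{Deductive systems}

Figure~\ref{f:rules} lists the rules of \ERHL. We use two special cases of
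\R{Conseq}. Rule \R{Weaken} increases the pre-expectation and decreases the
post-expectation, pointwise. Rule \R{Inst} precomposes both assertions with a map
$\sigma:Z\to Z'$.

The logic \ERHLF\ is \ERHL\ with \R{Strassen} replaced by
\[
\rul{Fr\'echet}{z\in Z:\J{\alpha}{C}{\SKIP}{[A_z]\lf}\qquad z\in Z:\J{\beta}{\SKIP}{D}{[B_z]\rg}}
{z\in Z:\J{(\alpha+\beta-1)^+}{C}{D}{[A_z\times B_z]}} .
\]
Informally, two events whose probabilities are at most $\alpha$ and $\beta$ can
be arranged to overlap with probability at most $(\alpha+\beta-1)^+$.

The logic \ERHLD\ is \ERHL\ with \R{Conseq} replaced by \R{Weaken} and \R{Inst},
and with \R{Strassen} replaced by
\[
\rul{Dual}{\begin{array}{c}
f\in H:\J{\alpha}{C}{\SKIP}{f\lf}\qquad g\in H:\J{\beta}{\SKIP}{D}{g\rg}\\
\forall z\in Z.\ \forall(f,g,\lambda)\in\mathcal G(\psi z).\quad \alpha f+\beta g\le\varphi z+\lambda
\end{array}}{Z:\J{\varphi}{C}{D}{\psi}} ,
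\]
where $H=\Mem\to[0,\infty]$. Neither new rule mentions termination.

\begin{theorem}[Soundness]\label{t:sound}
Every judgment derivable in \ERHL, \ERHLF\ or \ERHLD\ is valid.
\end{theorem}
For \ERHL, this is the soundness theorem of~\cite{erhl}. For the other two logics
it is proved in Appendix~\ref{a:sound}.

\subsection{Most general judgments}

Put $\wpl(C,\psi)\,z\,(m_1,m_2)=\E_{\sem{C}_{m_1}}[\psi\,z\,(\cdot,m_2)]$. The
next lemma is from~\cite{erhl}. We prove it directly, because we need to know
which rules it uses.

\begin{lemma}\label{l:oneside}
For all $C$ and $\psi$, the judgment $\J{\wpl(C,\psi)}{C}{\SKIP}{\psi}$ is
derivable from \R{Skip}, \R{Seq}, \R{Weaken} and the one-sided rules. The same
holds for its mirror image.
\end{lemma}
\begin{proof}
We use induction on $C$. The atomic cases are axioms. For $C_1;C_2$, use \R{Seq}
with $\xi=\wpl(C_2,\psi)$. For a conditional, $\wpl(C,\psi)$ agrees on each side
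of the guard with the pre-expectation of the selected branch, so \R{Weaken} and
\R{If-L} apply.

Let $C=\WH{b}{C_0}$ and $\xi=\wpl(C,\psi)$. Then $\xi=\wpl(C_0,\xi)$ where $b\lf$
holds, and $\xi=\psi$ elsewhere. The induction hypothesis and \R{Weaken} give
$\J{b\lf\mid\xi}{C_0}{\SKIP}{\xi}$. Rule \R{While-L} gives
$\J{\xi}{C}{\SKIP}{\neg b\lf\mid\xi}$. Since $(\neg b\lf\mid\xi)\ge\psi$,
\R{Weaken} concludes.
\end{proof}

\begin{definition}
The \emph{rectangle judgment} of $C$ and $D$ is
$A,B\subseteq\Mem:\J{\Phi}{C}{D}{[A\times B]}$, where
\[
  \Phi\,(A,B)\,(m_1,m_2)=\bigl(\sem{C}_{m_1}(A)+\sem{D}_{m_2}(B)-1\bigr)^+ .
\]
\end{definition}

\begin{lemma}\label{l:mgj}
Every valid judgment $Z:\J{\varphi}{C}{D}{\psi}$ follows from the rectangle
judgment of $C$ and $D$ by one application of \R{Conseq}.
\end{lemma}
\begin{proof}
We check the side condition. Fix $m_1,m_2,d_1,d_2$, and put $e_1=\sem{C}_{m_1}$
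and $e_2=\sem{D}_{m_2}$. By Lemma~\ref{l:lift}(e), the hypothesis of the side
condition is statement (1) of Theorem~\ref{t:rect}. Statement (3) and validity
then give, for every $z$,
\[
  K_{\psi z}(d_1,d_2)\le K_{\psi z}(e_1,e_2)\le\varphi\,z\,(m_1,m_2).\qedhere
\]
\end{proof}

\subsection{Completeness for terminating programs}

\begin{theorem}\label{t:ast}
Let $C$ and $D$ be AST. A judgment $Z:\J{\varphi}{C}{D}{\psi}$ is derivable in
\ERHL\ if and only if it is valid.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:sound} and Lemma~\ref{l:mgj}, it suffices to derive the
rectangle judgment. For $z=(A,B)$, let $R_z$ be the complement of $A\times B$.
For $M\subseteq\Mem$, put $N=R_z(M)^c$. Take $M,A,B$ as logical variables, and
let
\[
  \xi\,(m_1,m_2)=[M](m_1)+\sem{D}_{m_2}(N),\qquad
  \chi\,(m_1,m_2)=\sem{C}_{m_1}(M)+\sem{D}_{m_2}(N).
\]
Since $C$ and $D$ are AST, Lemma~\ref{l:oneside} gives
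$\J{\chi}{C}{\SKIP}{\xi}$ and $\J{\xi}{\SKIP}{D}{[M]\lf+[N]\rg}$. Rule \R{Seq}
gives $\J{\chi}{C}{D}{[M]\lf+[N]\rg}$.

By the definition of $N$, we have $M\times N\subseteq A\times B$. So either one
of $M$ and $N$ is empty, or $M\subseteq A$ and $N\subseteq B$. In both cases
\[
  \chi\,(m_1,m_2)\le\max\bigl(1,\ \sem{C}_{m_1}(A)+\sem{D}_{m_2}(B)\bigr)
  =1+\Phi\,(A,B)\,(m_1,m_2).
\]
Thus \R{Weaken} gives the premise of \R{Strassen} with $\varphi=\Phi$. Its
conclusion is the rectangle judgment.
\end{proof}

\subsection{Incompleteness}

The AST hypothesis of Theorem~\ref{t:ast} cannot be dropped, even for one of the
two programs. Without \R{Strassen}, a loop can be related to a sampling
instruction only by running them independently. The next lemma shows that
\R{Conseq} cannot fully undo this choice.

\begin{lemma}\label{l:phantom}
Let $C$ be a loop and $D$ a sampling instruction. Fix memories $m_1,m_2,n_1,n_2$
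with $p=\sem{C}_{m_1}(n_1)\cdot\sem{D}_{m_2}(n_2)>0$. Suppose that
$Z:\J{\varphi}{C}{D}{\psi}$ has an \ERHL\ derivation in which \R{Strassen} is
never applied to the pair $C,D$. Then
\begin{equation}\label{eq:phantom}
  \varphi\,z\,(m_1,m_2)\ge p\cdot\psi\,z\,(n_1,n_2)\qquad\text{for all }z\in Z.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the derivation. By the shapes of $C$ and $D$, the last rule
is \R{Conseq}, \R{Nmod-L}, \R{Nmod-R} or \R{Seq}.

\emph{Case \R{Conseq}.} Let $d_1=p\,\delta_{n_1}$ and $d_2=\delta_{n_2}$. By
Lemma~\ref{l:lift}(b), $K_\chi(d_1,d_2)=p\cdot\chi(n_1,n_2)$ for every $\chi$. So
the side condition at $m_1,m_2,d_1,d_2$ says that \eqref{eq:phantom} for the
premise implies \eqref{eq:phantom} for the conclusion.

\emph{Case \R{Nmod-L}.} Use the induction hypothesis at $v=m_1(x)$. Since
$x\notin\mathsf{mod}(C)$, we have $n_1(x)=v$, and \eqref{eq:phantom} follows. The
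case of \R{Nmod-R} is symmetric.

\emph{Case \R{Seq}.} Neither $C$ nor $D$ is a proper sequence. Suppose that one
premise relates $C$ to $D$. Then the other relates $\SKIP$ to $\SKIP$, and by
soundness it is a pointwise inequality between its two assertions. Combining it
with the induction hypothesis gives \eqref{eq:phantom}. Otherwise the premises
are $\J{\varphi}{C}{\SKIP}{\xi}$ and $\J{\xi}{\SKIP}{D}{\psi}$, or the same with
$C$ and $D$ run in the opposite order. In the first situation, soundness and
Lemma~\ref{l:lift}(b) give
\[
  \varphi\,z\,(m_1,m_2)\ge\sem{C}_{m_1}(n_1)\cdot\xi\,z\,(n_1,m_2)
  \ge p\cdot\psi\,z\,(n_1,n_2).
\]
The second situation is symmetric.
\end{proof}

Assume that $\Val$ contains $0,\dots,4$, and let a finite set denote its uniform
distribution. Consider
\begin{align*}
  C_{\rm leak}&=\WH{x\in\{2,3,4\}}{\bigl(\IF{x=2}{x\smp\{0,1,3,4\}}{\SKIP}\bigr)},\\
  C_{\rm once}&=\WH{x=2}{x\smp\{0,1\}},\qquad\qquad D_{\rm coin}=y\smp\{0,1\}.
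\end{align*}

\begin{theorem}[Incompleteness]\label{t:incomplete}\leavevmode
\begin{enumerate}
\item For $\psi=[x\lf\ne y\rg]$, and also for $\psi=[y\rg=1]$, the judgment
  $\J{x\lf=2\mid0}{C_{\rm leak}}{D_{\rm coin}}{\psi}$ is valid and is not
  derivable in \ERHL.
\item The judgment $\J{x\lf=2\mid0}{C_{\rm once}}{D_{\rm coin}}{[x\lf\ne y\rg]}$
  relates AST programs, is valid, and is not derivable without \R{Strassen}.
\end{enumerate}
\end{theorem}
\begin{proof}
From $x=2$, the loop $C_{\rm leak}$ returns $x=0$ and $x=1$ with probability
$\frac14$ each, and diverges otherwise. We describe $\star$-couplings by the
values of $x\lf$ and $y\rg$. For the first $\psi$, put mass $\frac14$ on each of
$(0,0)$, $(1,1)$, $(\star,0)$ and $(\star,1)$. For the second, put mass $\frac14$
on each of $(0,0)$ and $(1,0)$, and mass $\frac12$ on $(\star,1)$. Both costs are
$0$, so both judgments are valid.

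Since $C_{\rm leak}$ is not AST, \R{Strassen} does not apply to this pair in
either direction. Apply Lemma~\ref{l:phantom} with $m_1(x)=2$,
$n_1=m_1[x\mapsto0]$ and $n_2=m_2[y\mapsto1]$. A derivation would give
$0\ge\frac18$. In (2), the two output bits are uniform and can be coupled to be
equal, while the same argument would give $0\ge\frac14$.
\end{proof}

The second post-expectation in (1) is split. So the AST hypothesis is needed even
for the class of post-expectations in the main theorem of~\cite{erhl}. The proof
of (1) is also unchanged if we add any sound rules that apply only to pairs of
AST programs, such as the duality rules of~\cite{qotl,infinite}.

\subsection{Completeness for all programs}

\begin{theorem}\label{t:all}
For all statements $C,D$ and all assertions $\varphi,\psi$, the following are
equivalent:
\begin{enumerate}
\item $Z:\J{\varphi}{C}{D}{\psi}$ is valid;
\item it is derivable in \ERHLF;
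\item it is derivable in \ERHLD.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:sound}, each of (2) and (3) implies (1). Assume (1).

With $A,B$ as logical variables, Lemma~\ref{l:oneside} gives
\[
  \J{\sem{C}_{m_1}(A)}{C}{\SKIP}{[A]\lf}\qquad\text{and}\qquad
  \J{\sem{D}_{m_2}(B)}{\SKIP}{D}{[B]\rg},
\]
where $m_1,m_2$ stand for the initial memories. Rule \R{Fr\'echet} turns these
into the rectangle judgment. Lemma~\ref{l:mgj} then gives (2).

Lemma~\ref{l:oneside} also gives the two premises of \R{Dual}, with
$\alpha f(m_1,m_2)=\E_{\sem{C}_{m_1}}[f]$ and
$\beta g(m_1,m_2)=\E_{\sem{D}_{m_2}}[g]$. The side condition holds by (1) and
Proposition~\ref{p:dual}. This gives (3).
\end{proof}

\paragraph{Example}
We derive the first judgment of Theorem~\ref{t:incomplete} by \R{Dual}, with
$\alpha$ and $\beta$ as in the last proof. Only inputs with $m_1(x)=2$ matter.
For $(f,g,\lambda)\in\mathcal G([x\lf\ne y\rg])$, put $f_j=f(m_1[x\mapsto j])$
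and $g_j=g(m_2[y\mapsto j])$. Then $f_j+g_j\le\lambda$ and $g_j\le\lambda$. The
side condition follows:
\[
  \tfrac14(f_0+f_1)+\tfrac12(g_0+g_1)
  =\tfrac14(f_0+g_0)+\tfrac14(f_1+g_1)+\tfrac14(g_0+g_1)\le\lambda .
\]

\section{Applications}\label{s:appl}

\subsection{Kantorovich distances}

For $\gamma:\Mem\times\Mem\to[0,\infty]$ and $p\ge1$, the distance
$W_p^\gamma(d_1,d_2)$ between full distributions is the infimum of
$\E_\mu[\gamma^p]^{1/p}$ over their couplings $\mu$. The characterisation
in~\cite{erhl} requires $p=1$ and a bounded metric. Both restrictions can be
dropped without changing the logic.

\begin{corollary}\label{c:wass}
For AST $C$ and $D$, the judgment $\J{\varphi^p}{C}{D}{\gamma^p}$ is derivable in
\ERHL\ if and only if
$W_p^\gamma(\sem{C}_{m_1},\sem{D}_{m_2})\le\varphi(m_1,m_2)$ for all $m_1,m_2$.
\end{corollary}
\begin{proof}
The $\star$-couplings of full distributions are their couplings, so the second
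condition is validity. Apply Theorem~\ref{t:ast}.
\end{proof}

\subsection{Statistical distance up to divergence}

\begin{corollary}\label{c:tv}
For arbitrary $C$ and $D$, the judgment $\J{\varphi}{C}{D}{[\ne]}$ is derivable
in \ERHLF\ if and only if, for all $m_1,m_2$,
\[
  \sum_m\max\bigl(\sem{C}_{m_1}(m),\sem{D}_{m_2}(m)\bigr)\le1+\varphi(m_1,m_2).
\]
\end{corollary}
\begin{proof}
Let $e_1,e_2$ be the two outputs, let $s$ be the sum above, and put $t=(s-1)^+$.
By Theorem~\ref{t:all}, it suffices to show $K_{[\ne]}(e_1,e_2)=t$. For
$A=\{m\mid e_1(m)\ge e_2(m)\}$ we have $[A\times A^c]\le[\ne]$, so
Lemma~\ref{l:lift}(e) gives ``$\ge$''.

For ``$\le$'', put $r_i=e_i-\min(e_1,e_2)$. Since $s=|e_1|+|r_2|=|e_2|+|r_1|$, we
have $t\le\min(|r_1|,|r_2|)$. Place $\min(e_1,e_2)$ on the diagonal and, if
$t>0$, add $t\,(r_1\times r_2)/(|r_1||r_2|)$. The result satisfies the hypotheses
of Lemma~\ref{l:extend} and has cost at most $t$.
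\end{proof}

For AST programs, $s-1$ is the total variation distance. In general, the
pre-expectation $0$ is derivable exactly when some distribution dominates both
outputs. Equivalence of diverging programs cannot be expressed by any judgment,
since by Corollary~\ref{c:mono} validity survives the replacement of either
program by one that always diverges.

\section{Extensions of the logic}\label{s:ext}

\subsection{Procedure calls}

\paragraph{Extension of the language}
Following~\cite{erhl}, variables are now either global or local, and $\LVar$ is
the set of local ones. Let $I$ be the set of pairs of a global memory and a
value. Write $\langle m,e\rangle\in I$ for the global part of $m$ paired with
$\sem{e}_m$. For $o\in I$ and $x\in\LVar$, the memory $m[x\Leftarrow o]$ takes
its global part and the value of $x$ from $o$, and its other locals from $m$.

We fix finitely many declarations
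$\mathsf{proc}\ \pf(x_\pf)\ \{C_\pf;\ \mathsf{return}\ e_\pf\}$, which may be
mutually recursive. One of them is the identity $\id$, whose body is $\SKIP$ and
which returns its parameter. Statements include calls $x\gets\pf(e)$ with
$x\in\LVar$.

\paragraph{Semantics}
An environment $\eta$ gives each procedure a map $I\to\Dist(I)$, and
\[
  \sem{x\gets\pf(e)}^\eta_m=\eta(\pf)\langle m,e\rangle\bind\lambda o.\,\delta_{m[x\Leftarrow o]} .
\]
For $i\in I$, let $\iota_\pf(i)$ be the memory whose global part and value of
$x_\pf$ come from $i$, and whose other locals have fixed default values. Define
\[
  \eta_0(\pf)(i)=0,\qquad
  \eta_{n+1}(\pf)(i)=\sem{C_\pf}^{\eta_n}_{\iota_\pf(i)}\bind\lambda m.\,\delta_{\langle m,e_\pf\rangle}.
\]
The semantics of statements is monotone and continuous in the environment. Hence
the $\eta_n$ increase to a solution $\eta_\infty$ of this recursion. It is the
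environment used to define validity.

\paragraph{Procedure rules}
A procedure judgment $Z:\J{\alpha}{\pf}{\pg}{\beta}$ has assertions on
$I\times I$, and its validity is defined through $K$ as before. All rules now
carry a context $\Gamma$ of procedure judgments. Write $\alpha\langle
e_1,e_2\rangle$ for the assertion
$\lambda z\,(m_1,m_2).\ \alpha\,z\,(\langle m_1,e_1\rangle,\langle m_2,e_2\rangle)$.
Let $\mathsf{init}$ say that on both sides the locals other than the parameter
have their default values. The rules of~\cite{erhl} are the following, together
with the mirror image of \R{Call-L}:
{\small
\begin{gather*}
\rul{Call}{(\J{\alpha}{\pf}{\pg}{\beta})\in\Gamma}
{\Gamma\vdash\J{\alpha\langle e_1,e_2\rangle}{x\gets\pf(e_1)}{y\gets\pg(e_2)}{\beta\langle x,y\rangle}}\\[1mm]
\rul{Call-L}{(\J{\alpha}{\pf}{\id}{\beta})\in\Gamma}
{\Gamma\vdash\J{\alpha\langle e,y\rangle}{x\gets\pf(e)}{\SKIP}{\beta\langle x,y\rangle}}\\[1mm]
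\rul{Proc}{\Gamma\vdash\J{\mathsf{init}\mid\alpha\langle x_\pf,x_\pg\rangle}{C_\pf}{C_\pg}{\beta\langle e_\pf,e_\pg\rangle}}
{\Gamma\vdash\J{\alpha}{\pf}{\pg}{\beta}}\\[1mm]
\rul{Ind}{\Gamma,\Theta\vdash\theta\ \text{ for all $\theta$ in the finite set $\Theta$}\qquad
\Gamma,\Theta\vdash\J{\varphi}{C}{D}{\psi}}{\Gamma\vdash\J{\varphi}{C}{D}{\psi}}
\end{gather*}}
A judgment is called derivable if it is derivable in the empty context.

In~\cite{erhl}, Rule \R{Strassen} is left out of this extension because the
soundness proof does not cover it. The logic that remains is incomplete even for
AST programs. This follows from Theorem~\ref{t:incomplete}(2), since a derivation
about call-free statements has no use for its context. Simply restoring the rule
is not an option.

\begin{proposition}\label{p:unsound}
If \R{Strassen} is allowed in every context, an invalid judgment is derivable.
\end{proposition}
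\begin{proof}
Let $\pf$ have return expression $0$ and body
\[
  C_\pf=\ u\smp\{0,1\};\ \IF{u=1}{r\gets\pf(0)}{\SKIP}.
\]
Both $C_\pf$ and the call $C=(r\gets\pf(0))$ are AST. Work in the context that
consists of $\theta=\J{0}{\pf}{\pf}{1}$. Rule \R{Call} gives $\J{0}{C}{C}{1}$.
Since $K_2=2K_1$, \R{Conseq} gives $\J{0}{C}{C}{2}$. Apply \R{If} with
$\varphi=2\cdot[u\lf\ne1]$, and then \R{Sample} with the identity coupling. This
gives $\J{1}{C_\pf}{C_\pf}{2}$.

A sum of two indicators is at most $2$. So \R{Conseq} gives the premise of
\R{Strassen} for $\varphi=0$ and the empty relation, and we obtain
$\J{0}{C_\pf}{C_\pf}{1}$. Now \R{Weaken} and \R{Proc} derive $\theta$, and
\R{Ind} derives $\J{0}{C}{C}{1}$ in the empty context. This judgment is invalid,
because $K_1$ equals $1$ on full distributions.
\end{proof}

Our two rules avoid this problem. They are sound in every environment, including
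the finite unfoldings $\eta_n$, in which AST programs may lose mass.

\begin{theorem}[Soundness and completeness with procedures]\label{t:procs}
Extend \ERHLF\ or \ERHLD\ by the procedure rules. Then a judgment
$Z:\J{\varphi}{C}{D}{\psi}$ is derivable if and only if it is valid.
\end{theorem}
\begin{proof}
Soundness is proved in Appendix~\ref{a:sound}. Appendix~\ref{a:complete} derives
the judgments of Lemma~\ref{l:oneside} in the extended language. The proofs of
Lemma~\ref{l:mgj} and Theorem~\ref{t:all} use nothing else about the language.
\end{proof}

In particular, the characterisations of Section~\ref{s:appl} hold in \ERHLF\ for
recursive programs.

\subsection{Adversaries}

\paragraph{Extension of the language}
An adversary call $x\gets\mathcal A_\pf(e)$ runs an unknown procedure
$\mathcal A$ with the procedure $\pf$ as its oracle. An \emph{adversary
environment} $\zeta$ gives each adversary a declaration in which the only calls
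are oracle calls. For an oracle $O:I\to\Dist(I)$, write
$\sem{\mathcal A}^{\zeta,O}:I\to\Dist(I)$ for the semantics of this declaration.
In the environment $\eta$, the call behaves like a procedure call with semantics
$\sem{\mathcal A}^{\zeta,\eta(\pf)}$. Procedures may themselves call adversaries.

A judgment is valid if it is valid for every $\zeta$ in a fixed class. In
\cite{erhl}, this is the class of environments that respect given read and write
permissions. Any class will do below.

A \emph{transcript} is a finite sequence $t$ of pairs $(q,a)\in I\times I$ of a
query and an answer. For $p:I\to I\to[0,\infty]$, put
$p[t]=\prod_{(q,a)\in t}p(q)(a)$. The following factorization is familiar in
cryptography~\cite{maurer,patarin}. It is proved in Appendix~\ref{a:complete}.

\begin{lemma}\label{l:transcript}
There are weights $w^\zeta_{\mathcal A}(i,t,o)\ge0$, independent of the oracle,
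such that for all $O$
\[
  \sem{\mathcal A}^{\zeta,O}(i)(o)=\sum_t w^\zeta_{\mathcal A}(i,t,o)\,O[t].
\]
\end{lemma}
We call $w^\zeta_{\mathcal A}$ the \emph{strategy} of $\mathcal A$.

\paragraph{Extension of the logic}
We let assertions, and all other data in a rule, depend on $\zeta$. Side
conditions must hold for every $\zeta$ in the class. The judgments of~\cite{erhl}
are those whose assertions do not depend on $\zeta$, and their validity is
unchanged. For $p:I\to I\to[0,\infty]$, let $S_\pf(p)$ be the procedure judgment
\[
  k\in(I\to[0,\infty]):\quad
  \J{\lambda k\,(i,\_).\ \textstyle\sum_o p(i)(o)\,k(o)}{\pf}{\id}{\lambda k\,(o,\_).\ k(o)} .
\]
It says that $p$ is an upper bound on the transition probabilities of $\pf$. We
add the following rule and its mirror image:
\begin{gather*}
\rul{Trans-L}{S_\pf(p)\in\Gamma}{\Gamma\vdash Z:\J{\varphi}{x\gets\mathcal A_\pf(e)}{\SKIP}{\psi}},\\[1mm]
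\text{where}\quad\varphi\,z\,(m_1,m_2)=\sum_{t,o}w^\zeta_{\mathcal A}(\langle m_1,e\rangle,t,o)\;p[t]\;
\psi\,z\,(m_1[x\Leftarrow o],m_2).
\end{gather*}
The rule does not inspect the code of the adversary. A single derivation treats
the strategy as a parameter, and so covers all adversaries at once.

\begin{theorem}[Soundness and completeness with adversaries]\label{t:adv}
Extend \ERHLF\ or \ERHLD\ by the procedure rules and the transcript rules. Then a
judgment $Z:\J{\varphi}{C}{D}{\psi}$ is derivable if and only if it is valid.
\end{theorem}
\begin{proof}
For soundness, fix $\zeta$ and apply Appendix~\ref{a:sound}. For completeness,
Appendix~\ref{a:complete} derives the judgments of Lemma~\ref{l:oneside}, with
$\wpl$ taken in $\zeta$. The remaining steps are those of Theorem~\ref{t:all}.
Their shape does not depend on $\zeta$, and their side conditions hold for each
$\zeta$.
\end{proof}

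The intermediate assertions of these derivations mention the adversary, even when
the conclusion does not. We make no completeness claim for the adversary rules
of~\cite{erhl}, whose assertions cannot do so.

\section{Related work}\label{s:related}

\paragraph{Completeness of program logics}
Rule \R{Conseq} was adapted in~\cite{erhl} from Nipkow's rule of
consequence~\cite{nipkow}. The use of most general judgments for recursion goes
back to Gorelick~\cite{gorelick}. Our treatment of one-sided judgments and of
induction on procedures follows~\cite{erhl}, which builds on the unary logic
of~\cite{ehl}. What we add is a most general \emph{two-sided} judgment.

\paragraph{Coupling-based logics}
The logic \PRHL~\cite{prhl} and the calculus of~\cite{rpe} build couplings along
the structure of the programs, and both are incomplete. The complete logics
of~\cite{qotl,infinite} also cover quantum programs, which we do not consider. We
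know of no earlier coupling-based logic that is complete for arbitrary
post-expectations and possibly diverging probabilistic programs.

\paragraph{Optimal transport}
Criteria for the existence of a measure that has given marginals and is dominated
by a given measure are classical; see Kellerer~\cite{kellerer} and
Strassen~\cite{strassen}. They belong to the theory of transport with capacity
constraints~\cite{km}. The step from \eqref{eq:cut} to $\nu$ is a discrete
criterion of this kind. Theorem~\ref{t:rect} combines it with the Fr\'echet
bound, by taking an arbitrary coupling of the true outputs as the capacity.

\section{Conclusion}\label{s:concl}

The logic \ERHL\ is complete for almost surely terminating programs and
incomplete in general. Exchanging Rule \R{Strassen} for Rule \R{Fr\'echet} makes
it complete for all programs, including recursive ones. With assertions that may
mention the adversary's strategy, completeness extends to adversary calls. These
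results concern the validity notion of~\cite{erhl}, which gives upper bounds
only. Properties that need lower bounds on termination, such as equivalence of
diverging programs, call for a different notion of validity.

\appendix

\section{Proof of Soundness}\label{a:sound}

We treat \ERHLF\ and \ERHLD\ together, with all the rules of
Section~\ref{s:ext} and a fixed adversary environment. The scheme of the proof is
that of~\cite{erhl}. Call a judgment \emph{$n$-valid} if it is valid in the
environment $\eta_n$. By Corollary~\ref{c:mono}, an $n$-valid judgment is
$j$-valid for all $j\le n$.

\begin{lemma}\label{l:approx}
For every $n$, if $\Gamma\vdash\theta$ and all members of $\Gamma$ are $n$-valid,
then $\theta$ is $n$-valid if it relates statements, and $(n+1)$-valid if it
relates procedures.
\end{lemma}
\begin{proof}
We use induction on the derivation. The letters (b) to (e) refer to
Lemma~\ref{l:lift}. Unless stated otherwise, the semantics is taken in $\eta_n$.
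Mirror images are symmetric.

\emph{Atomic statements, conditionals and sequences.} Rules \R{Skip}, \R{Asgn},
\R{Asgn-L} and \R{Sample-L} follow from (b). For \R{Sample}, push the given
coupling forward along the two updates. For \R{If} and \R{If-L}, either the
pre-expectation is $\infty$, or the premise for the selected branches applies.
Rule \R{Seq} is (d).

\emph{Loops.} For \R{While}, we show by induction on $i$ that the conclusion
holds with both loops replaced by their $i$-th approximants. For $i=0$ the
lifting is $0$, by (b). For $i+1$ we may assume that the guards agree. If both
are false, the outputs are the inputs, on which the two assertions are equal. If
both are true, compose the premise with the claim for $i$, using (d). Then (c)
gives the conclusion. For \R{While-L}, argue in the same way with $\SKIP$ on the
right throughout.

\emph{Logical rules.} For \R{Conseq}, instantiate $d_1,d_2$ with the two outputs.
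This covers \R{Weaken} and \R{Inst}. For \R{Nmod-L}, take $v=m_1(x)$. Then
$\psi[x\lf\mapsto v]$ and $\psi$ agree on the product of the supports of the
outputs.

\emph{Rules \R{Fr\'echet} and \R{Dual}.} Let $e_1,e_2$ be the outputs of $C,D$ on
$m_1,m_2$. By (b), the premises of \R{Fr\'echet} give
$\alpha\,z\,(m_1,m_2)\ge e_1(A_z)$ and $\beta\,z\,(m_1,m_2)\ge e_2(B_z)$. The
conclusion follows from (e). Likewise, the premises and side condition of
\R{Dual} give $\E_{e_1}[f]+\E_{e_2}[g]-\lambda\le\varphi\,z\,(m_1,m_2)$ for all
$(f,g,\lambda)\in\mathcal G(\psi z)$. The conclusion follows from
Proposition~\ref{p:dual}.

\emph{Calls.} For \R{Call}, apply (d) to the outputs of $\pf$ and $\pg$, with
$k_1(o)=\delta_{m_1[x\Leftarrow o]}$, $k_2(o)=\delta_{m_2[y\Leftarrow o]}$ and
$\xi=\beta z$. Its hypothesis holds because $\langle m[x\Leftarrow o],x\rangle=o$.
For \R{Call-L} with $n=0$, the left output is $0$, and so is the lifting. For
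$n\ge1$, the statement $y\gets\id(y)$ has the semantics of $\SKIP$, and the
argument for \R{Call} applies.

\emph{Rule \R{Trans-L}.} We have $\eta_n(\pf)\le p$ pointwise. This is trivial
for $n=0$. For $n\ge1$, it follows from (b) and the $n$-validity of $S_\pf(p)$ at
$k=[\{a\}]$, for each $a\in I$. The conclusion follows from (b) and
Lemma~\ref{l:transcript}.

\emph{Rule \R{Proc}.} Given $i_1,i_2\in I$, use the $n$-validity of the premise
at $\iota_\pf(i_1)$ and $\iota_\pg(i_2)$, where $\mathsf{init}$ holds. Then apply
(d) with $k_1(m)=\delta_{\langle m,e_\pf\rangle}$ and
$k_2(m)=\delta_{\langle m,e_\pg\rangle}$. This gives $(n+1)$-validity of the
conclusion.

\emph{Rule \R{Ind}.} The context $\Gamma$ is $j$-valid for all $j\le n$. All
procedure judgments are $0$-valid, by (b). If $\Theta$ is $j$-valid and $j<n$,
the induction hypothesis for the premises $\Gamma,\Theta\vdash\theta$ shows that
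$\Theta$ is $(j+1)$-valid. Hence $\Theta$ is $n$-valid, and the induction
hypothesis for the last premise gives the conclusion.
\end{proof}

A judgment about statements that is derived in the empty context is therefore
$n$-valid for all $n$. The outputs in $\eta_n$ increase to the outputs in
$\eta_\infty$, so the judgment is valid by Lemma~\ref{l:lift}(c). This proves the
soundness parts of Theorems~\ref{t:sound}, \ref{t:procs} and~\ref{t:adv}.

\section{Proof of Completeness for the Extensions}\label{a:complete}

\begin{proof}[Proof of Lemma~\ref{l:transcript}]
We show that every statement $C$ with oracle calls has weights
$w_C(m,t,m')\ge0$, independent of $O$, with
$\sem{C}^O_m(m')=\sum_t w_C(m,t,m')\,O[t]$. We use induction on $C$.

An atomic statement without a call puts its output probabilities on the empty
transcript. An oracle call with argument $e$ and target $y$ has weight $1$ when
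$t$ is a single pair $(\langle m,e\rangle,a)$ and $m'=m[y\Leftarrow a]$, and
weight $0$ otherwise. A conditional takes the weights of the selected branch. For
a sequence, put
\[
  w_{C;D}(m,t,m'')=\sum_{t=t_1t_2}\ \sum_{m'}w_C(m,t_1,m')\,w_D(m',t_2,m'').
\]
These constructions are monotone. So, starting from $w_{W_0}=0$, the weights of
the approximants $W_i$ of a loop increase with $i$. Their supremum serves for the
loop, by monotone convergence.

Finally, if $\mathcal A$ has body $C$ and return expression $e$, let
$w^\zeta_{\mathcal A}(i,t,o)$ be the sum of $w_C(\iota_{\mathcal A}(i),t,m')$
over all $m'$ with $\langle m',e\rangle=o$.
\end{proof}

\begin{lemma}
In the language of Section~\ref{s:ext}, the judgment
$\J{\wpl(C,\psi)}{C}{\SKIP}{\psi}$ and its mirror image are derivable for all $C$
and $\psi$, in both \ERHLF\ and \ERHLD.
\end{lemma}
\begin{proof}
Let $\Theta$ consist of the judgments $S_\pf(\eta_\infty(\pf))$ and their mirror
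images, for all declared $\pf$. We first derive the judgment in the context
$\Theta$, by induction on $C$. The cases of Lemma~\ref{l:oneside} are unchanged.
For an adversary call, the judgment is the instance $p=\eta_\infty(\pf)$ of
\R{Trans-L}, by Lemma~\ref{l:transcript}.

Let $C=(x\gets\pf(e))$. Rule \R{Call-L} gives, with $k$ as logical variable,
\[
  \J{\E_{\eta_\infty(\pf)\langle m_1,e\rangle}[k]}{C}{\SKIP}{k\langle m_1,x\rangle},
\]
where in each assertion $m_1$ is the current left memory. Take new logical
variables $(u,m,z)$, where $u$ is a valuation of $\LVar\setminus\{x\}$ and
$m\in\Mem$. Write $u[x\Leftarrow o]$ for the memory assembled from $u$ and $o$.
Apply \R{Inst} with
\[
  \sigma(u,m,z)=\lambda o.\ \psi\,z\,(u[x\Leftarrow o],m).
\]
The post-expectation becomes $\psi$, with the left variables in
$\LVar\setminus\{x\}$ replaced by their values in $u$ and all right variables
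replaced by their values in $m$. The pre-expectation equals $\wpl(C,\psi)$
whenever $m_1$ agrees with $u$ and $m_2=m$. By \R{Weaken}, we may replace it by
$\wpl(C,\psi)$ guarded by these equations. The call modifies no variable in
$\LVar\setminus\{x\}$, and $\SKIP$ modifies nothing. So finitely many
applications of \R{Nmod-L} and \R{Nmod-R} remove $u$ and $m$. This completes the
induction. The mirror image is symmetric.

It remains to discharge $\Theta$. Apply what we have just proved to the body
$C_\pf$, with $\psi=\lambda k\,(m_1,m_2).\ k\langle m_1,e_\pf\rangle$. Where
$\mathsf{init}$ holds, we have $m_1=\iota_\pf\langle m_1,x_\pf\rangle$. The
recursion equation for $\eta_\infty$ then gives
\[
  \wpl(C_\pf,\psi)\,k\,(m_1,m_2)=\E_{\eta_\infty(\pf)\langle m_1,x_\pf\rangle}[k].
\]
The body of $\id$ is $\SKIP$, so \R{Weaken} and \R{Proc} derive
$\Theta\vdash S_\pf(\eta_\infty(\pf))$. The mirror images are derived in the same
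way. One application of \R{Ind} removes the context.
\end{proof}

\end{document}
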